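# THE DEFECT OF THE H-THEOREM IN LATTICE GAS AUTOMATA WITHOUT DETAILED BALANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the $H$-theorem survives in a lattice gas automaton that lacks semi-detailed balance. For every automaton of finite range we construct a free energy of range $R$ that rises by at most $C/R$ per node and time step, in every homogeneous state. For the model with nonlocal interactions of Tribel and Boon, and for symmetric local collisions without semi-detailed balance, no free energy of range $R$ does better than $c/R^2$. If there are no binary collisions, the optimal error in the local case is $R^{-1+o(1)}$. We also prove a converse of the $H$-theorem: a local automaton has a stationary Gibbs state, for any summable potential, if and only if it obeys generalized semi-detailed balance. The nonlocal model has no such state, whatever the density and however weak the interaction.

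## 1. Introduction

Lattice gas automata (LGAs) that break semi-detailed balance (SDB) are used to reach low viscosities [1]. With momentum exchange between distant nodes, they also model non-ideal fluids and liquid–gas separation [2,3]. When SDB holds, Hénon's $H$-theorem [4] supplies a Lyapunov functional and a factorized equilibrium, and Chen [5] obtained the same conclusions from a generalized condition. When it fails, ring kinetic theory predicts stationary states with algebraic correlations [6,7], but that theory rests on a truncated hierarchy. For nonlocal interactions, Tribel and Boon [8] found by simulation that the single-node entropy is not monotone and settles below its factorized value. They left two readings open: either the $H$-theorem fails, or the single-node entropy is the wrong quantity.

The rigorous work in this area mostly assumes a Gibbs stationary state and draws consequences from it. Such a state yields a Lyapunov functional for spin dynamics with positive rates [9,10]. It constrains all other homogeneous stationary states of an exchange process [11], and it forces a conservation law in a surjective deterministic automaton [12]. Gibbs states are conjectured to be exceptional without detailed balance [13,14]. Known obstructions to an $H$-theorem in lattice hydrodynamics concern the lattice Boltzmann equation rather than the automaton [15,16]. To our knowledge, neither the existence of a Gibbs stationary state for the LGAs above nor the size of the violation of the $H$-theorem has been established.

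We address both questions. We take the full entropy per node, correct it by an arbitrary energy of range $R$, and call $\Delta(R)$ the smallest error with which the result can be made monotone. For the model of [8] we prove

$$c\,R^{-2}\le \Delta(R)\le C\,R^{-1}. \tag{1}$$

We also show that no summable energy removes the error. Thus the $H$-theorem fails at every range, although it is restored approximately as the range grows. The same holds for a wide class of local automata, and for those without binary collisions we determine the exponent.

## 2. Statistical Mechanics

Each node $x\in\mathbb Z^d$ carries $b$ channels with distinct velocities $\mathbf c_i\in\mathbb Z^d$. A configuration $\eta$ is a set of particles $(x,i)$, and $\eta_x\in\{0,1\}^b$ is the state of node $x$. Distances are taken in the maximum norm.

An update $\mathcal T$ draws a global variable $\gamma$, with $M$ possible values, and independent identically distributed variables $\xi_x$. The new state of $x$ is a function, the same at every node, of $\gamma$ and of the pairs $(\eta_y,\xi_y)$ with $|y-x|\le\rho$. We write $\mathcal T_\gamma$ for the update at given $\gamma$.

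A *state* is a probability measure on configurations. It is *homogeneous* if it is translation invariant. We denote Shannon entropy by $H$, relative entropy by $\mathrm{KL}$, and the entropy of a state $\nu$ in a region $\Lambda$ by $H_\Lambda(\nu)$. The entropy per node $h(\nu)$ is affine and upper semicontinuous on homogeneous states [17].

For a continuous function $\varphi$ of the configuration, define the *free energy* and its *defect* by

$$F_\varphi(\nu)=\nu(\varphi)-h(\nu),\qquad \delta(\varphi)=\sup_{\nu\ \rm homogeneous}\big[F_\varphi(\nu\mathcal T)-F_\varphi(\nu)\big].$$

Homogeneous stationary states exist, so $\delta(\varphi)\ge0$. An $H$-theorem is the statement $\delta(\varphi)=0$. In general,

$$F_\varphi(\nu\mathcal T^t)-F_\varphi(\nu)\le t\,\delta(\varphi). \tag{2}$$

We say that $\varphi$ has *range* $R$ if it depends only on a cube of $R^d$ nodes, and we set

$$\Delta(R)=\inf\{\delta(\varphi):\ \varphi\text{ has range }R\}.$$

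No bound is placed on the size of $\varphi$. Clearly $\Delta(R)$ is nonincreasing in $R$.

### 2.1. An approximate $H$-theorem

**Theorem 1.** *For every automaton and every $R>2\rho$,*

$$\Delta(R)\le \frac{2d\rho\, b\ln2}{R}+\frac{\ln M}{R^d}.$$

*Proof.* Let $\Lambda$ be a cube of side $R$ and $\Lambda^\circ$ the concentric cube of side $R-2\rho$. We first show that every homogeneous $\nu$ satisfies

$$H_{\Lambda^\circ}(\nu\mathcal T)-H_\Lambda(\nu)\le R^d\,[h(\nu\mathcal T)-h(\nu)]+\ln M. \tag{3}$$

Fix $\gamma$ and tile a large cube $V$ with translates $\Lambda_1,\dots,\Lambda_n$ of $\Lambda$. Let $X_k$ be the old configuration in $\Lambda_k$ and $Y_k$ the new one in $\Lambda_k^\circ$. Each $Y_k$ is produced from $X_k$ and the noise in $\Lambda_k$, and these noises are independent. The relative entropy of a joint law with respect to the product of its marginals cannot increase under such a map. Hence

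$$\sum_k H(Y_k)-H(Y_1,\dots,Y_n)\le\sum_k H(X_k)-H(X_1,\dots,X_n).$$

Since $H(Y_1,\dots,Y_n)\le H_V(\nu\mathcal T_\gamma)$, this gives

$$n\,[H_{\Lambda^\circ}(\nu\mathcal T_\gamma)-H_\Lambda(\nu)]\le H_V(\nu\mathcal T_\gamma)-H_V(\nu).$$

Divide by $n$, let $V$ grow, and average over $\gamma$. The averaging adds at most $\ln M$ to a block entropy, and $h$ is affine. This proves (3).

Now let $Q$ be the Markov chain on configurations of $\Lambda$ that updates $\Lambda^\circ$ by $\mathcal T$ and refills $\Lambda\setminus\Lambda^\circ$ with fair independent bits. Let $u$ be the uniform law, put $Q_\varepsilon=(1-\varepsilon)Q+\varepsilon u$, and let $\pi$ be the stationary law of $Q_\varepsilon$. Because $\pi=\pi Q_\varepsilon$, the function $E=-\ln\pi$ depends only on $\Lambda^\circ$ and satisfies

$$0\le E\le\ln(1/\varepsilon)+bR^d\ln2.$$

We take $\varphi=E/R^d$.

Let $p$ be the marginal of $\nu$ on $\Lambda$. The inequality $\mathrm{KL}(pQ_\varepsilon\|\pi)\le\mathrm{KL}(p\|\pi)$ reads

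$$pQ_\varepsilon(E)-p(E)\le H(pQ_\varepsilon)-H(p).$$

Replacing $Q_\varepsilon$ by $Q$ changes each side by $o(1)$ as $\varepsilon\to0$, uniformly in $p$. Moreover,

$$pQ(E)=R^d\,\nu\mathcal T(\varphi),\qquad H(pQ)=H_{\Lambda^\circ}(\nu\mathcal T)+b\,|\Lambda\setminus\Lambda^\circ|\ln2.$$

With (3) we obtain

$$R^d\delta(\varphi)\le b\,|\Lambda\setminus\Lambda^\circ|\ln2+\ln M+o(1).$$

Finally, $|\Lambda\setminus\Lambda^\circ|\le2d\rho R^{d-1}$. ∎

The proof refines the usual block argument [9,10] and needs no stationary Gibbs state. It has a direct meaning for measurements. Suppose that $\nu$ and $\nu\mathcal T$ agree on all cubes of side $R$, so that no estimator of that range detects a change. Then the true entropy loss $h(\nu)-h(\nu\mathcal T)$ is at most $\Delta(R)$.

### 2.2. Equilibrium and the empty lattice

From here on, the update conserves particles and moves each by at most $\rho$. Given $\gamma$, groups of particles more than $4\rho$ apart then evolve independently, each as if it were alone.

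A *summable potential* is a translation-invariant family $(\Phi_X)$, indexed by finite sets of nodes, with $\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$. Its energy is $\varphi=\sum_{X\ni0}\Phi_X/|X|$.

**Lemma 1.** *If $\delta(\varphi)=0$ for the energy of a summable potential, then some Gibbs state of that potential is stationary.*

*Proof.* By the variational principle [17, Chapter 15], the minimizers of $F_\varphi$ are exactly the homogeneous Gibbs states. They form a nonempty compact convex set, which $\mathcal T$ maps continuously into itself. Any limit point of the time averages of a minimizer is therefore a stationary minimizer. ∎

We shall use only one feature of Gibbs states. Let $B_L=[-L,L]^d$. Call a state $\mu$ *regular* if every $B_L$ is empty with positive probability, and there is a translation-invariant weight $W\ge0$ on finite configurations, positive on single particles, with the following two properties.

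**(R1)** For each finite $\eta$, as $L\to\infty$ and uniformly over events $G$ outside $B_L$,
$$\mu(\eta\text{ on }B_L;\,G)=(W(\eta)+o(1))\,\mu(\emptyset\text{ on }B_L;\,G).$$

**(R2)** $W(\eta\cup\zeta)=(1+o(1))\,W(\eta)W(\zeta)$ as the distance between $\eta$ and $\zeta$ tends to infinity, uniformly for bounded particle numbers.

Every Gibbs state of a summable potential is regular, with

$$\ln W(\eta)=-\sum_X[\Phi_X(\eta)-\Phi_X(\emptyset)].$$

Indeed, the errors in (R1) and (R2) come only from sets $X$ that meet $\eta$ and have large diameter. A homogeneous Markov field of finite range is also regular, provided empty cubes and cubes containing any one particle have positive probability. For such a field, (R1) and (R2) become exact at large distances. Regularity therefore allows hard cores.

**Lemma 2.** *If $\mu$ and $\mu\mathcal T$ are regular, with weights $W$ and $W'$, there is a probability vector $(\beta_\gamma)$ such that, for every finite $\eta'$,*

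$$W'(\eta')=\sum_\gamma\beta_\gamma\sum_\eta W(\eta)\,\mathcal T_\gamma(\eta,\eta'). \tag{4}$$

*Proof.* Let $\eta'$ lie in $B_k$ and take $L>k+6\rho$. If the new configuration equals $\eta'$ on $B_L$, the old one was empty on $B_{L-\rho}\setminus B_{k+\rho}$. It thus consisted of an inner group $\eta$ and an outer group, which evolve independently given $\gamma$. The inner group must produce $\eta'$, and the outer group must send no particle into $B_L$.

Let $g_{\gamma,L}$ be the probability of the latter event, as a function of the configuration outside $B_{L-\rho}$. Put

$$a_{\gamma,L}=\mathrm{Prob}(\gamma)\int \mathbf 1[\emptyset\text{ on }B_{L-\rho}]\,g_{\gamma,L}\,d\mu .$$

Only finitely many $\eta$ can produce $\eta'$, so (R1) gives

$$\mu\mathcal T(\eta'\text{ on }B_L)=\sum_\gamma a_{\gamma,L}\sum_\eta(W(\eta)+o(1))\,\mathcal T_\gamma(\eta,\eta').$$

For $\eta'=\emptyset$ the left side equals $\sum_\gamma a_{\gamma,L}$, which is positive. Divide by this sum and pass to a subsequence along which the normalized $a_{\gamma,L}$ converge. They do not depend on $\eta'$, so (4) follows. ∎

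Testing the Gibbs property at one special configuration is a standard method [18]. The passage from one density to another is in the spirit of [11]. Here it reduces a question at arbitrary density to a scattering problem for a few particles.

### 2.3. Local collisions

A *local* automaton has $\mathcal T=\mathcal P\circ\mathcal C$. The propagation $\mathcal P$ moves $(x,i)$ to $(x+\mathbf c_i,i)$. The collision $\mathcal C$ acts independently at each node, with transition probabilities $A_{ss'}$ that conserve mass and momentum. In particular, a node holding at most one particle is left unchanged, and such a node state arises from no other.

Write $z^s=\prod_i z_i^{s_i}$. *Generalized SDB*, the condition of [5] (see also [7]), asks for numbers $z_i>0$ such that

$$\sum_s z^sA_{ss'}=z^{s'}\quad\text{for all }s'. \tag{5}$$

Ordinary SDB is the case $z_i=1$.

**Theorem 2.** *For a local automaton the following are equivalent.*

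*(a) Generalized SDB holds.*

*(b) An $H$-theorem holds for the energy of some summable potential.*

*(c) A Gibbs state of some summable potential is stationary.*

*(d) A regular state is stationary.*

*Proof.* The implication (a)⇒(b) is the theorem of Hénon and Chen. Take $p(s)\propto z^s$ and $\varphi=-\ln p(\eta_0)$. Then $F_\varphi$ is the relative entropy per node with respect to the product of the laws $p$. Collisions do not increase it, because $pA=p$. Propagation preserves both $h$ and the channel densities, and hence preserves $F_\varphi$.

Lemma 1 gives (b)⇒(c), and (c)⇒(d) was noted above.

Assume (d), and let $z_i$ be the weight of one particle in channel $i$. Regard a node state $s$ as a configuration at the origin. For $t\ne0$ the particles of $\mathcal P^ts$ lie on distinct nodes, so (4) gives $W(\mathcal P^{t+1}s)=W(\mathcal P^ts)$. Letting $t\to-\infty$ and $t\to+\infty$, and using (R2), we find

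$$W(s)=z^s=W(\mathcal Ps).$$

Equation (4) for $\mathcal Ps'$ reads $W(\mathcal Ps')=\sum_sW(s)A_{ss'}$. This is (5). ∎

### 2.4. From the entropy deficit to the defect

Let $p$ be a law on one node under which the channels are independent, with occupations $0<f_i<1$. Call $p$ a *Boltzmann equilibrium* if $pA$ has the same occupations. One collision then creates the entropy deficit

$$\sigma=H(p)-H(pA)=\mathrm{KL}(pA\|p).$$

This is the difference between the channel entropy and the node entropy considered in [8], evaluated after a single collision. It vanishes only if $pA=p$, which is (5).

We say that there are *no binary collisions* if $A_{ss}=1$ for all states with at most two particles, or for all states with at most two holes.

**Theorem 3.** *If a local automaton has a Boltzmann equilibrium with deficit $\sigma$, then*

$$\Delta(R)\ge c\,\sigma R^{-2}.$$

*If there are no binary collisions, then*

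$$\Delta(R)\ge c\,\sigma R^{-1}e^{-C\sqrt{\ln R}}.$$

*The positive constants $c$ and $C$ depend only on the velocities.*

*Proof.* We build a process that loses entropy and ends with the same statistics at range $R$ as it started with.

Choose a primitive vector $\mathbf n\in\mathbb Z^d$ for which the integers $\kappa_i=\mathbf n\cdot\mathbf c_i$ are distinct, and call $\mathbf n\cdot x$ the height of $x$. Put

$$\kappa=\max_{i,j}|\kappa_i-\kappa_j|,\qquad N=R\,\|\mathbf n\|_1,\qquad \tau=2N,\qquad L=2(\kappa+1)N.$$

Given $J\subset\{0,\dots,N-1\}$, let $\nu_0$ fill the nodes with heights in $J+L\mathbb Z$ independently with law $p$, leaving all other nodes empty. Let $\nu_-$ be obtained from $\nu_0$ by $\tau$ backward propagations. Let $\nu_+$ be obtained from $\nu_0$ by one collision followed by $\tau$ forward propagations. We average both states over the $L$ translates in height, which makes them homogeneous. Then

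$$h(\nu_-)-h(\nu_+)=|J|\,\sigma/L. \tag{6}$$

*The two states agree at range $R$.* At time $t$, the particles of channel $i$ have heights in $J+t\kappa_i+L\mathbb Z$. At $t=\pm\tau$ they lie in slabs, one for each channel and period, and different slabs are more than $N$ apart in height. A cube of side $R$ therefore meets at most one slab. Inside a slab, the bits on the planes labelled by $J$ are independent with mean $f_i$, both before and after the collision. The averaging removes the positions of the slabs. Hence $\nu_-(\varphi)=\nu_+(\varphi)$ for every $\varphi$ of range $R$.

Suppose that no collision takes place for $0<|t|\le\tau$. Then $\nu_+=\nu_-\mathcal T^{2\tau}$, and (2) and (6) give

$$\Delta(R)\ge\frac{|J|\,\sigma}{8(\kappa+1)N^2}. \tag{7}$$

*Choice of $J$.* Particles from different periods never meet for $|t|\le\tau$, since $N+\kappa\tau<L$. If $J=\{0\}$, no two particles share a node at $t\neq0$. This proves the first bound.

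For the second bound, exchange particles and holes if necessary, so that a collision requires three particles. Suppose three particles, with $\kappa_i<\kappa_j<\kappa_k$, meet at a time $t\ne0$. Their heights $a,a',a''\in J$ at time zero are distinct and satisfy

$$\alpha a+\beta a''=(\alpha+\beta)a', \tag{8}$$

where $\alpha=\kappa_k-\kappa_j$ and $\beta=\kappa_j-\kappa_i$ are positive and $\alpha+\beta\le\kappa$.

Behrend's construction [19] excludes all these equations at once; we use it as Ruzsa and Szemerédi did for triple systems [20]. For large $N$, put $g=\lceil\sqrt{\ln N}\,\rceil$ and $m=\lfloor N^{1/g}/\kappa\rfloor$. Consider the integers with $g$ digits in base $\kappa m$, all digits being less than $m$. Let $J$ be the largest class of them having the same sum of squared digits. Then

$$|J|\ge \frac{m^g}{gm^2}\ge Ne^{-C\sqrt{\ln N}}.$$

There are no carries in (8), so it holds for the digit vectors. These lie on a sphere, and strict convexity forces $a=a'=a''$. Thus no three particles meet, and (7) applies. Bounded $N$ is covered by the first bound. ∎

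Call $A$ *symmetric* if it is invariant under a group that permutes the channels transitively. The uniform law is then a Boltzmann equilibrium, by symmetry and mass conservation.

A Boltzmann equilibrium also exists whenever the Markov chain $A$ has no transient state. With $z_i=f_i/(1-f_i)$, the equilibrium condition is

$$\sum_{s,s'}z^sA_{ss'}\,(s'-s)=0.$$

This is the steady-state equation of a mass-action system in which every reaction lies on a cycle. Boros [21] proved that every such system has a positive steady state.

Theorems 1–3 now give a dichotomy.

**Corollary.** *Let $A$ be symmetric or have no transient state. If generalized SDB holds, then $\Delta(R)=0$ for all $R$. Otherwise (1) holds, and*

$$\Delta(R)=R^{-1+o(1)}$$

*when there are no binary collisions. For symmetric $A$, generalized SDB is equivalent to ordinary SDB.*

The last statement follows because the uniform law has $\sigma>0$ exactly when ordinary SDB fails.

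As an example, take the six-channel triangular lattice. Let the only collisions be $\{j,j+1,j+4\}\to\{j,j+2,j+5\}$, with probability one and indices modulo 6. This rule conserves mass and momentum, is rotation invariant, and has $\sigma=\frac3{16}\ln2$. The exponent in Theorem 1 therefore cannot be improved.

## 3. A Model with Nonlocal Interactions

We turn to the automaton of [8]. Its velocities are the unit vectors $\mathbf c_0,\dots,\mathbf c_5$ of the triangular lattice, so that $\mathbf c_{j+1}-\mathbf c_{j+2}=\mathbf c_j$. We identify the lattice with $\mathbb Z^2$ through the basis $\mathbf c_0,\mathbf c_2$, and call the lines parallel to $\mathbf c_0$ *rows*.

The update is $\mathcal T=\mathcal P\circ\mathcal U_2\circ\mathcal U_1$, where $\mathcal U_2$ is the FHP-I collision. It turns a node state $\{j,j+3\}$ into either of the other two head-on pairs, with probability $1/2$ each. It interchanges $\{0,2,4\}$ and $\{1,3,5\}$, and it fixes every other state.

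Two particles $(x,j+1)$ and $(y,j+2)$ are *aligned* if $x-y$ is a nonzero multiple of $\mathbf c_j$. They *recede at distance $r$* if $x-y=r\mathbf c_j$ with $r>0$; otherwise they approach. An *exchange* swaps their velocities, provided the target channels are empty. The attractive interaction $\mathcal U_1$ draws one axis $D\in\{0,1,2\}$, uniformly and for the whole lattice, and turns receding pairs along that axis into approaching ones. We use only the following properties.

**(N1)** Given $D$, the rule has finite range in the sense of Section 2. It acts by successive exchanges of pairs that recede along $\pm\mathbf c_D$ at distances at most $r_*$.

**(N2)** Suppose a configuration of at most three particles contains exactly one pair in adjacent channels, and this pair recedes along $\pm\mathbf c_D$ at distance $r$. Then it is exchanged with a probability $q_r$ that depends only on $r$. We have $q:=q_{r_*}>0$.

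Any distribution of interaction distances with bounded support is allowed. So is any finite-range way of settling conflicts between proposed exchanges, for instance discarding proposals that share a node.

### 3.1. Entropy

**Theorem 4.** *The nonlocal model satisfies (1). More precisely,*

$$\liminf_{R\to\infty}R^2\Delta(R)\ge\frac{\lambda}{40(4\rho+1)},$$

*where*

$$\lambda=\frac{1-q}{3-q}\ln\frac{3(1-q)}{3-q}+\frac{2}{3-q}\ln\frac{3}{3-q}>0.$$

The number $\lambda$ is the relative entropy of a coin with bias $(1-q)/(3-q)$ with respect to a coin with bias $1/3$. For $q=1$ it equals $\ln\frac32$.

*Proof.* The upper bound is Theorem 1. For the lower bound, fix $R\ge\max(r_*,\rho)$ and a function $\varphi$ of range $R$. All terms $o(1)$ below refer to $R\to\infty$ and are independent of $\varphi$.

*One pair.* Put two particles on the same row, in channels 1 and 2, and let $u\mathbf c_0$ be the position of the first relative to the second. They stay on a common row and never collide. In one step,

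$$u\to\begin{cases}1-u&\text{with probability }q_u,\text{ if }D=0\text{ and }1\le u\le r_*,\\ u+1&\text{otherwise.}\end{cases}$$

A *round* consists of $4R$ steps. Let $\omega$ be its sequence of axes, and $Q_\omega$ the corresponding transition matrix for $u$. Over a round,

$$u_{4R}=u_0+4R-Y,$$

where each exchange adds at most $2r_*$ to the delay $Y$. At the start, and after each exchange, the probability of no further exchange is at least $(2/3)^{r_*}$. Hence, for every $u_0$,

$$\mathbb E\,Y\le y:=2r_*(3/2)^{r_*}. \tag{9}$$

Let $m_*$ be the uniform law on $\{-2R,\dots,-R-1\}$. We claim that

$$\mathbb E_\omega H(m_*Q_\omega)\le\ln R-\lambda+o(1). \tag{10}$$

Take $u_0$ with law $m_*$ and put $U=u_{4R}$. The left side of (10) is $H(U)-I(U;\omega)$, where $I$ is the mutual information.

By (9), outside an event of probability at most $y/\sqrt R$, the variable $U$ takes at most $R+\sqrt R$ values. It always takes $O(R)$ values. Therefore $H(U)\le\ln R+o(1)$.

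For $v>r_*$, the event $U=v$ says that at time $4R-(v-r_*)$ the pair had $u=r_*$ and was not exchanged. Conditionally on this event, the axis drawn at that time equals $0$ with probability $(1-q)/(3-q)$, instead of $1/3$. Consequently

$$I(U;\omega)=\sum_v\mathrm{Prob}(U=v)\,\mathrm{KL}\big(\mathrm{law}(\omega\mid U=v)\,\|\,\mathrm{law}(\omega)\big)\ge\lambda\,\mathrm{Prob}(U>r_*).$$

The last probability is at least $1-y/R$ by (9). This proves (10).

*A gas of pairs.* Put $\ell=4\rho+1$ and $L=10R$. For a law $m$ on $\{-2R,\dots,5R\}$, define a homogeneous state $\nu_m$ as follows.

- Use every $\ell$-th row, with a uniform vertical offset.
- Cut each of these rows into cells of $L$ nodes, with independent uniform offsets for different rows.
- In each cell, draw $u$ independently from $m$. Place a channel-1 particle at $\lceil u/2\rceil$ and a channel-2 particle at $-\lfloor u/2\rfloor$, measured from the centre of the cell.

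The offsets carry no entropy per node, so

$$h(\nu_m)=\frac{H(m)}{\ell L}. \tag{11}$$

A row segment of $R$ nodes meets at most one pair. It contains a given single particle with probability $1/L$, and a given pair of separation $u$ with probability $m(u)/L$. These numbers determine its law, and the rows are independent given the vertical offset. Thus

$$\nu_m(\varphi)\text{ depends only on the values }m(u)\text{ with }|u|\le R. \tag{12}$$

Now let $m$ be supported on $\{-2R,\dots,R\}$. During a round, $u$ remains in $\{-2R,\dots,5R\}$. The midpoint of each pair moves deterministically, because an exchange moves no particle. Different pairs therefore stay more than $4\rho$ apart and evolve independently given $\omega$. A round preserves the parity of $u$ and translates all midpoints by the same lattice vector. Given $\omega$, it thus maps $\nu_m$ to $\nu_{mQ_\omega}$. By (2), (11) and the affinity of $F_\varphi$,

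$$\mathbb E_\omega\Big[\nu_{mQ_\omega}(\varphi)-\nu_m(\varphi)+\frac{H(m)-H(mQ_\omega)}{\ell L}\Big]\le4R\,\delta(\varphi). \tag{13}$$

*Iteration.* Start from $m_0=m_*$, and let $\omega_0,\omega_1,\dots$ be independent rounds. Define $m_{k+1}$ to agree with $m_kQ_{\omega_k}$ on $\{|u|\le R\}$, and distribute the remaining mass according to $m_*$. By (12) this replacement does not change the energy. The energy terms in (13) therefore telescope when we sum over $k$.

Let $\theta_k$ be the mass that $m_k$ gives to $\{|u|\le R\}$. A pair can end a round in that set only if $Y\ge R$, so $\mathbb E\theta_k\le y/R$. Splitting $m_k$ into its two parts gives

$$H(m_k)\ge(1-\theta_k)\ln R,$$

$$H(m_kQ_{\omega_k})\le(1-\theta_k)H(m_*Q_{\omega_k})+\theta_k\ln L+H_2(\theta_k),$$

where $H_2$ is the binary entropy. Since $\theta_k$ is independent of $\omega_k$, (10) yields, uniformly in $k$,

$$\mathbb E\,[H(m_k)-H(m_kQ_{\omega_k})]\ge\lambda-o(1).$$

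Sum (13) over $n$ rounds, divide by $n$, and let $n\to\infty$. The energy contribution vanishes because $\varphi$ is bounded. We obtain

$$\delta(\varphi)\ge\frac{\lambda-o(1)}{40\,\ell R^2}.$$

Monotonicity of $\Delta$ extends the lower bound in (1) to all $R$. ∎

### 3.2. Beyond the Boltzmann *ansatz*

Theorem 4 leaves open the possibility of an exact $H$-theorem with an energy of infinite range. One may also suspect that any failure is due only to the common random axis. To address this we include the *variant with local axes*. It has no global variable, and (N1) and (N2) hold for all three axes at once.

**Theorem 5.**

*(i) Neither the nonlocal model nor its variant with local axes has a regular stationary state. Hence neither has a stationary Gibbs state, or an $H$-theorem, for any summable potential.*

*(ii) In the nonlocal model, let states $\mu_\omega$ depend measurably on the sequence $\omega$ of past axes, with $\mu_{D\omega}=\mu_\omega\mathcal T_D$ for each new axis $D$. Then the $\mu_\omega$ are not almost surely regular.*

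*Proof of (i).* Suppose a regular state is stationary. By Lemma 2, its weight $W$ is invariant under some mixture of the $\mathcal T_D$. Rotate the lattice so that axis $0$ has positive weight in the mixture. Pairs receding along this axis are then exchanged with probabilities $\bar q_r=\beta_0q_r$, where $\bar q_{r_*}>0$. In the variant, take $\bar q_r=q_r$. Write $z_i$ for the one-particle weights, and $W^+=W\mathcal U_1$ for the weights after the interaction step.

A configuration without aligned pairs is fixed by $\mathcal U_1$. It also arises from no other configuration, since the last exchange performed would leave an aligned pair. Call such a configuration *free* if, in addition, no node is in a colliding state. Then

$$W(\mathcal P\eta)=W(\eta)\quad\text{for free }\eta. \tag{14}$$

*An attracting pair.* Let $w(u)$ be the weight of the pair of Section 3.1. Invariance gives $w(u+1)=(1-\bar q_u)w(u)$ for $u\ge0$, with $\bar q_0=0$. By (R2), $w(u)\to z_1z_2$ as $u\to\infty$. Hence $w(0)\prod_r(1-\bar q_r)=z_1z_2$, and so

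$$w(0)>z_1z_2. \tag{15}$$

*A head-on pair.* Put $Y_j=\{(0,j),(0,j+3)\}$ and $a_j=z_jz_{j+3}$, with $j$ modulo 3. The configuration $\mathcal P^tY_j$ is free for $t\ne0$. By (14) and (R2),

$$W^+(Y_j)=W(\mathcal PY_j)=a_j.$$

The collision rule then gives $a_j=\frac12(a_{j+1}+a_{j+2})$, so all $a_j$ have a common value $a$.

*Three particles.* Put $X_j=Y_j\cup\{(\mathbf c_0,2)\}$ and $x_j=W^+(X_j)$. Invariance gives

$$W(\mathcal PX_j)=\tfrac12(x_{j+1}+x_{j+2}). \tag{16}$$

In $\mathcal P^tX_0$ the only adjacent channels are 2 and 3. The separation of these two particles is $\mathbf c_0+t\mathbf c_1$, which is never parallel to their axis $\mathbf c_1$. The head-on pair shares a node only at $t=0$. Thus $\mathcal P^tX_0$ never has an aligned pair, and it is free for $t\ne0$. Letting $t\to\pm\infty$ in (14), we find

$$x_0=W(\mathcal PX_0)=az_2.$$

In $\mathcal P^tX_2$ no channels are adjacent. The extra particle is separated from the channel-5 particle by $\mathbf c_0+2t\mathbf c_2\ne0$. So this configuration is also free for $t\ne0$. Its two channel-2 particles keep a fixed separation, and the limits $t\to\pm\infty$ again coincide:

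$$x_2=W(\mathcal PX_2)=z_5\,W(\{(0,2),(\mathbf c_0,2)\}).$$

Equation (16) for $j=0$ and $j=2$ becomes $2x_0=x_1+x_2$ and $2x_2=x_0+x_1$. Therefore

$$x_1=x_0=az_2. \tag{17}$$

We now compute $x_1$ in a second way. Let $Z=\{(0,1),(\mathbf c_0,2)\}$, so that $X_1=Z\cup\{(0,4)\}$. Trace $X_1$ back through $t\ge1$ updates. The channel-4 particle was then at $t\mathbf c_1$, and the other two were on the row through $-t\mathbf c_1$. At every earlier time they were on different rows, so no collision can have occurred. By (N1) and (N2), the pair has evolved as if alone. Hence

$$x_1=\sum_\zeta W\big(\zeta\cup\{(t\mathbf c_1,4)\}\big)\,K_t(\zeta),\qquad W^+(Z)=\sum_\zeta W(\zeta)\,K_t(\zeta).$$

Here $K_t(\zeta)$ is the probability that the isolated pair $\zeta$ becomes $Z$ after $t$ updates and one further interaction step. Letting $t\to\infty$ and using (R2) gives $x_1=z_4W^+(Z)$.

Propagation brings both particles of $Z$ to the same node, so $W^+(Z)=w(0)$. By (15),

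$$x_1=z_4\,w(0)>z_4z_1z_2=az_2,$$

which contradicts (17). The remaining assertions follow from the regularity of Gibbs states and from Lemma 1.

*Proof of (ii).* Suppose almost all $\mu_\omega$ are regular. Lemma 2, applied to each $\mathcal T_D$, gives $W_{D\omega}=W_\omega\mathcal T_D$. The one-particle weights are therefore unchanged when an axis is added to $\omega$.

Put $G(\omega)=w_\omega(r_*+1)/(z_1z_2)$, and let $\omega^{(k)}$ be $\omega$ with its latest $k$ axes removed. A pair receding beyond $r_*$ moves freely, so

$$G(\omega^{(k)})=\frac{w_\omega(r_*+1+k)}{z_1z_2}.$$

By (R2) this tends to 1 almost surely. Every $G(\omega^{(k)})$ has the same law as $G(\omega)$, so $G=1$ almost surely. But the rule at distance $r_*$ gives $G(0\omega)=(1-q)\,G(1\omega)$, a contradiction. ∎

The Boltzmann *ansatz* describes a Markov field of range zero. Theorem 5 shows that no refinement of finite range repairs it: a homogeneous stationary state that admits empty cubes and isolated particles of every velocity is not a Markov field of any range.

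## 4. Comments

We have measured the failure of the $H$-theorem by the defect $\Delta(R)$, whose definition requires no distinction between local and nonlocal rules. For the automaton of Tribel and Boon this decides between the two readings in [8]. No enlargement of the local state and no summable correction to the entropy restores an exact $H$-theorem. A correction of range $R$ does restore it up to an algebraically small error. For local automata that conserve mass and momentum, the known sufficient condition for an $H$-theorem is also necessary.

The exponent of $\Delta(R)$ is determined only in the absence of binary collisions. For the nonlocal model, and for general local rules, we have placed it between 1 and 2. For the variant with local axes we have the upper bound and Theorem 5, but no quantitative lower bound.

The lower bounds are worst-case statements, proved with dilute and highly structured states, so they do not describe relaxation from a typical initial condition. Nor does the failure of the Gibbs property prove the algebraic decay of pair correlations predicted in [6,7]. That remains open for these automata.
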